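\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\Q}{\mathbb Q}
\newcommand{\w}{\mathbf w}

\title{Maximal Blocks in Morphic and Automatic Words: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be an irrational number whose base-$b$ expansion is a morphic word. Bugeaud, Krieger and
Shallit proved that the exponent $v_b(\xi)$, which records the long runs of the digits $0$ and $b-1$,
is finite and algebraic, and is rational if the word is automatic. We give a short proof of this
theorem and of its combinatorial versions for maximal $\Delta$-blocks and $x$-blocks. A single
argument covers both the morphic and the automatic case: it shows that $v_b(\xi)$ lies in
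$\Q(\lambda)$, where $\lambda$ is the growth rate of the generating morphism.
\end{abstract}

\section{Introduction}\label{sect:intro}

How well an irrational number $\xi$ can be approximated by rationals is measured by its
irrationality exponent $\mu(\xi)$, the supremum of those $\mu$ for which $|\xi-p/q|<q^{-\mu}$ holds
for infinitely many fractions $p/q$. Long runs of $0$'s or of $(b-1)$'s in the base-$b$ expansion of
$\xi$ give good approximations whose denominators are powers of $b$. Amou and Bugeaud \cite{AB}
introduced an exponent $v_b(\xi)$ that takes only these denominators into account. It sometimes
determines $\mu(\xi)$: by a result of Bugeaud \cite{Bu}, we have $\mu(\xi)=1+v_b(\xi)$ when
$\xi=\sum_j b^{-n_j}$ for positive integers with $n_{j+1}\ge 2n_j$.

We are concerned with expansions generated by morphisms. Let $\Sigma$ be a finite alphabet and let
$h:\Sigma^*\to\Sigma^*$ be a morphism, possibly erasing, such that $h(a)$ begins with the letter $a$
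and $|h^k(a)|\to\infty$. The words $h^k(a)$ are then prefixes of an infinite fixed point
$h^\omega(a)$, called a \emph{pure morphic} word. Its image under a \emph{coding} (a letter-to-letter
map) is \emph{morphic}. This image is \emph{automatic} if $h$ can be chosen \emph{uniform}, that is,
with all the words $h(c)$, $c\in\Sigma$, of the same length.

Bugeaud, Krieger and Shallit \cite{BKS} proved that $v_b(\xi)$ is algebraic for morphic expansions
and rational for automatic ones. They follow each long block through its images and inverse images
under $h$, control the growth and shrinkage at its edges by means of pivots and stretches, and prove
that these are ultimately periodic. They conclude by adapting a matrix theorem from Krieger's work on
critical exponents \cite{Kr}, with a separate computation for uniform morphisms. Schaeffer and
Shallit \cite{SS} later proved a general rationality theorem for quotients of pairs of integers
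accepted by a finite automaton. Their pumping argument gives another route to the automatic case, but
does not cover morphic words.

The proof below keeps the overall plan of \cite{BKS}: pass to a convenient power of $h$, reduce to
finitely many sequences of blocks by discarding later copies, and finish with linear algebra. The
simplification is that we never follow a block under $h$. We cut the word into pieces $h^k(c)$, each
of which repeats an earlier factor. Blocks inside a piece can then be ignored, and the remaining ones
are located by three one-line recurrences. No inverse images, pivots or stretches are needed, and the
only outside result used for the main theorem is the Perron--Frobenius theorem.

Two of the ingredients are familiar from other settings. Cutting a fixed point into repetitions of
earlier factors is the idea behind bounds on its Lempel--Ziv complexity and on its string attractors
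\cite{CI,RRS}. The asymptotic argument in Lemma~\ref{lem:matrix} is the classical one for the
lengths $|h^k(c)|$ (see \cite{CLR}); Durand \cite{Du} used such asymptotics to locate long gaps
between the occurrences of a letter.

Section~\ref{sect:defn} states the theorems. Section~\ref{sect:pure} contains the whole argument, in
the setting of pure morphic words, and Section~\ref{sect:morphic} deduces the theorems from it.

\section{The exponent $v_b$ and maximal blocks}\label{sect:defn}

We write $\|\cdot\|$ for the distance to the nearest integer. Positions in words are counted from $0$.

\begin{defn}
For an irrational number $\xi$ and an integer $b\ge2$, the exponent $v_b(\xi)$ is the supremum of
those $v$ such that $\|b^n\xi\|<b^{-nv}$ for infinitely many positive integers $n$.
\end{defn}

We always remove from $\Sigma$ the letters that do not occur in $h^\omega(a)$. The \emph{incidence
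matrix} $A$ of $h$ has as its $(c',c)$ entry the number of occurrences of $c'$ in $h(c)$, so the
column sums of $A^k$ are the lengths $|h^k(c)|$. We call the spectral radius $\lambda$ of $A$ the
\emph{growth rate} of $h$. Since $|h^k(a)|\to\infty$, we have $\lambda\ge1$.

We use the Perron--Frobenius theorem in the following form \cite[Chapter XIII]{Ga}: \emph{the
spectral radius of a nonnegative square matrix is an eigenvalue, and every eigenvalue of the same
modulus is the spectral radius times a root of unity.} (For a reducible matrix, apply the irreducible
case to the diagonal blocks.) In particular, $\Q(\lambda)$ is a number field of degree at most
$|\Sigma|$. If $h$ is uniform, then $\lambda$ is the common column sum of $A$, and $\Q(\lambda)=\Q$.

Our first statement is the main theorem of \cite{BKS}, with the number field made explicit.

\begin{thm}\label{thm:main}
Let $\xi$ be an irrational number whose expansion in an integer base $b\ge2$ is a coding of
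$h^\omega(a)$, and let $\lambda$ be the growth rate of $h$. Then $v_b(\xi)$ is finite and belongs to
$\Q(\lambda)$. Thus $v_b(\xi)$ is algebraic for every morphic expansion and rational for every
automatic one.
\end{thm}

For the combinatorial version, let $\w=w_0w_1\cdots$ be an infinite word and $\Delta$ a set of
letters. We call the letters outside $\Delta$ \emph{separators}. If they occur infinitely often, at
the positions $n_0<n_1<\cdots$, we put
$$
\rho(\w,\Delta)=\limsup_{s\to\infty}\frac{n_{s+1}}{n_s}.
$$
A \emph{maximal $\Delta$-block} is a nonempty run $w_i\cdots w_j$ of letters of $\Delta$ that cannot
be extended in either direction. Apart from a possible initial block, these are the nonempty runs with
$i=n_s+1$ and $j=n_{s+1}-1$. So if there are infinitely many of them, and the $k$th runs from $i_k$
to $j_k$, then $\limsup j_k/i_k=\rho(\w,\Delta)$. The next theorem therefore contains the results of
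\cite{BKS} on zero blocks and $\Delta$-blocks, including the degree bound $|\Sigma|$.

\begin{thm}\label{thm:blocks}
Let $\w$ be a coding of $h^\omega(a)$ with infinitely many letters outside $\Delta$, and let
$\lambda$ be the growth rate of $h$. Then $\rho(\w,\Delta)$ is finite and belongs to $\Q(\lambda)$.
\end{thm}

Finally, let $x$ be a nonempty word. A \emph{maximal $x$-block} is an occurrence $w_i\cdots w_j$ of a
factor of $x^\omega$ that contains $x$ and cannot be extended, in either direction, to an occurrence
of a longer factor of $x^\omega$. The following result is also from \cite{BKS}.

\begin{thm}\label{thm:xblocks}
Let $\w$ be a morphic (resp., automatic) word that has infinitely many maximal $x$-blocks and does not
end in $x^\omega$. If the $k$th of these blocks runs from $i_k$ to $j_k$, then $\limsup j_k/i_k$ is
finite and algebraic (resp., rational).
\end{thm}

\section{Gaps in pure morphic words}\label{sect:pure}

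In this section we prove Theorem~\ref{thm:blocks} for $\w=h^\omega(a)$. A \emph{gap} is a pair
$(m,n)=(n_s,n_{s+1})$ of consecutive separator positions. There are three steps.
\begin{enumerate}
\item Finitely many sequences of gaps determine $\rho(\w,\Delta)$ (Lemma~\ref{lem:reduction}).
\item Their endpoints come from a linear recurrence with spectral radius $\lambda$
(Lemma~\ref{lem:recurrence}).
\item Such a recurrence yields a limit superior in $\Q(\lambda)$ (Lemma~\ref{lem:matrix}).
\end{enumerate}

Let $S_k$ be the set of letters $c$ such that $h^k(c)$ contains a separator. Then $c\in S_{k+1}$ if
and only if $h(c)$ contains a letter of $S_k$. Each set thus determines the next, and the sequence
$(S_k)$ is ultimately periodic. Replace $h$ by $h^e$, where $e$ is a large multiple of the period.
This leaves $\w$ unchanged and replaces $\lambda$ by $\lambda^e\in\Q(\lambda)$, so we may assume the
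following.

\begin{assumption}\label{as:power}
Every letter of $\Sigma$ occurs in $h(a)$, and $S_1=S_2=\cdots$.
\end{assumption}

Call the letters of $S_1$ \emph{marked}. The image of a marked letter contains a marked letter,
because $S_1=S_2$. Marked letters occur infinitely often in $\w$, because separators occur infinitely
often in $h(\w)=\w$.

Put $L_k=|h^k(a)|$. By Assumption~\ref{as:power}, each $h^k(c)$ is a factor of the prefix
$h^{k+1}(a)$ of $\w$. The spectral radius of $A^k$ is at most its largest column sum, so
\begin{equation}\label{eq:length}
\lambda^k\le\max_{c\in\Sigma}|h^k(c)|\le L_{k+1}.
\end{equation}

For $k\ge1$, let $T_{k,p}$ be the occurrence of $h^k(w_p)$ in the factorization
$\w=h^k(w_0)h^k(w_1)\cdots$. We call it a \emph{tile}. It contains a separator exactly when $w_p$ is
marked. For fixed $k$, the tiles with $L_1\le p<L_2$ cover exactly the positions in
$[L_{k+1},L_{k+2})$. Hence every separator at a position $\ge L_2$ lies in a tile $T_{k,p}$ with
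$k\ge1$ and $p$ in the finite set
$$
P=\{p: L_1\le p<L_2,\ w_p\text{ is marked}\},
$$
which is therefore nonempty.

For $p\in P$, let $(m_k(p),n_k(p))$ be the gap that begins at the last separator of $T_{k,p}$. It
ends at the first separator of $T_{k,q}$, where $q$ is the first position after $p$ that carries a
marked letter. Note that $q$ does not depend on $k$. By (\ref{eq:length}),
\begin{equation}\label{eq:bounds}
\lambda^k\le L_{k+1}\le m_k(p)<n_k(p)<(q+1)L_{k+1},
\end{equation}
and so $1<n_k(p)/m_k(p)<q+1$.

\begin{lem}\label{lem:reduction}
We have $\displaystyle\rho(\w,\Delta)=\max_{p\in P}\,\limsup_{k\to\infty}\frac{n_k(p)}{m_k(p)}$.
\end{lem}

\begin{proof}
The inequality $\ge$ holds because $m_k(p)\to\infty$. Let $t$ exceed the right-hand side, so that
$t>1$. Choose $C$ such that
\begin{equation}\label{eq:linear}
n\le tm+C
\end{equation}
holds for all the gaps $(m_k(p),n_k(p))$ and for the finitely many gaps with $m<L_2$. It suffices to
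show that (\ref{eq:linear}) holds for every gap, since then $\rho(\w,\Delta)\le t$.

Suppose not, and let $(m,n)$ be the leftmost gap for which it fails. Then $m$ lies in a tile
$T_{k,p}$ with $p\in P$ and is not the position of its last separator. So $n$ lies in the same tile.
This tile has a copy further to the left, inside $h^{k+1}(a)$. Hence $(m-\delta,n-\delta)$ is a gap
for some $\delta>0$. Since $t>1$, this gap also violates (\ref{eq:linear}), a contradiction.
\end{proof}

\begin{lem}\label{lem:recurrence}
There are a nonnegative integer matrix $M$ of spectral radius $\lambda$ and integer vectors $X_k$,
with $X_{k+1}=MX_k$ for $k\ge1$, such that for each $p\in P$ the numbers $m_k(p)$ and $n_k(p)$ are
linear forms in $X_k$ with integer coefficients independent of $k$.
\end{lem}

\begin{proof}
For a word $u$, put $\ell_k(u)=|h^k(u)|$; this is the sum of $\ell_k(c)$ over the letters $c$ of $u$.
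For a marked letter $c$, let $f_k(c)$ and $g_k(c)$ be the positions of the first and the last
separator in $h^k(c)$. Let $X_k$ list the values of $\ell_k$ on all letters, followed by those of
$f_k$ and of $g_k$ on the marked letters. With $q$ as above,
$$
m_k(p)=\ell_k(w_0\cdots w_{p-1})+g_k(w_p),\qquad n_k(p)=\ell_k(w_0\cdots w_{q-1})+f_k(w_q),
$$
which are linear forms of the required kind.

For marked $c$, let $y'c'$ and $y''c''$ be the prefixes of $h(c)$ that end at its first marked letter
$c'$ and at its last marked letter $c''$. Since $h^{k+1}(c)=h^k(h(c))$, we have, for $k\ge1$,
$$
\ell_{k+1}(c)=\ell_k(h(c)),\qquad f_{k+1}(c)=\ell_k(y')+f_k(c'),\qquad
g_{k+1}(c)=\ell_k(y'')+g_k(c''),
$$
the first equation being valid for all letters. Thus $X_{k+1}=MX_k$ for a nonnegative integer matrix
$$
M=\begin{pmatrix}A^T&0&0\\ *&F&0\\ *&0&G\end{pmatrix},
$$
where each row of $F$ and of $G$ consists of one $1$ and zeros. The matrices $F$ and $G$ have
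spectral radius $1\le\lambda$, so $M$ has spectral radius $\lambda$.
\end{proof}

\begin{lem}\label{lem:matrix}
Let $M$ be a nonnegative integer $D\times D$ matrix of spectral radius $\lambda>0$, and let $X_k$ be
integer vectors with $X_{k+1}=MX_k$ for $k\ge1$. Let $m_k$ and $n_k$ be fixed integer linear forms in
$X_k$. If $m_k\ge\lambda^k$ for all $k$ and $n_k/m_k$ is bounded, then
$\limsup n_k/m_k\in\Q(\lambda)$.
\end{lem}

\begin{proof}
By the Perron--Frobenius theorem, there is an $e\ge1$ such that $\theta=\lambda^e$ is the only
eigenvalue of $B=M^e$ of modulus $\theta$. Put $K=\Q(\lambda)$. Fix $r\in\{1,\dots,e\}$ and write
$X_r=Y+Z$ according to the decomposition
$$
K^D=\ker(B-\theta I)^D\oplus\operatorname{im}(B-\theta I)^D .
$$
Then $B^sY=\theta^s\sum_{i<D}\binom si\theta^{-i}(B-\theta I)^iY$. On the second summand all complex
eigenvalues of $B$ have modulus less than $\theta$, so $B^sZ=o(\theta^s)$. As $X_{r+es}=B^sX_r$, there
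are polynomials $U,V$ with coefficients in $K$ such that
$$
m_{r+es}=\theta^s\bigl(U(s)+o(1)\bigr),\qquad n_{r+es}=\theta^s\bigl(V(s)+o(1)\bigr).
$$
The lower bound on $m_k$ gives $U\ne0$, and the boundedness of $n_k/m_k$ gives $\deg V\le\deg U$.
Therefore $n_{r+es}/m_{r+es}$ converges to $\lim_{s\to\infty}V(s)/U(s)\in K$. The limit superior of
$n_k/m_k$ is the largest of these $e$ limits.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:blocks} for pure morphic words}]
By (\ref{eq:bounds}) and Lemma~\ref{lem:recurrence}, Lemma~\ref{lem:matrix} applies to $m_k(p)$ and
$n_k(p)$ for each $p\in P$. So the maximum in Lemma~\ref{lem:reduction} is taken over finitely many
elements of $\Q(\lambda)$.
\end{proof}

\section{Codings, digit expansions and $x$-blocks}\label{sect:morphic}

It remains to translate this result into the other settings.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:blocks}}]
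If $\w=\tau(h^\omega(a))$ for a coding $\tau$, then
$\rho(\w,\Delta)=\rho(h^\omega(a),\tau^{-1}(\Delta))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Changing the sign of $\xi$, adding an integer or multiplying by a power of $b$ does not affect
$v_b(\xi)$. So we may assume that $\xi=\sum_{n\ge0}w_nb^{-n-1}$, where $\w$ is the given coding of
$h^\omega(a)$. For $c\in\{0,b-1\}$, let $\nu_c(n)$ be the first position $\ge n$ whose digit is not
$c$; it exists because $\xi$ is irrational. The fractional part $\{b^n\xi\}$ has the digits
$w_n,w_{n+1},\dots$, so
$$
b^{\,n-\nu_0(n)-1}\le\{b^n\xi\}\le b^{\,n-\nu_0(n)}.
$$
The same bounds hold for $1-\{b^n\xi\}$ with $\nu_{b-1}$ in place of $\nu_0$. Hence
$-\log_b\|b^n\xi\|=\max\{\nu_0(n),\nu_{b-1}(n)\}-n+O(1)$. If $n_s<n_{s+1}$ are consecutive positions
of digits other than $c$, the largest value of $\nu_c(n)/n$ for $n_s<n\le n_{s+1}$ is
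$n_{s+1}/(n_s+1)$. Therefore
$$
v_b(\xi)=\limsup_{n\to\infty}\frac{-\log_b\|b^n\xi\|}{n}
=\max\bigl\{\rho(\w,\{0\}),\,\rho(\w,\{b-1\})\bigr\}-1,
$$
and Theorem~\ref{thm:blocks} applies.
\end{proof}

For $x$-blocks we use the standard higher block morphism \cite[Chapter V]{Qu}. We also use, as does
\cite{BKS}, the fact that every morphic word is a coding of a pure morphic word generated by a
nonerasing morphism \cite[Theorem 7.5.1]{AS}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:xblocks}}]
Write $\w=\tau(\mathbf u)$, where $\mathbf u=h^\omega(a)$ and $h$ is nonerasing, and uniform in the
automatic case. Let $d=|x|$. Regard the factors $z_n=u_n\cdots u_{n+d}$ as the letters of a word
$\mathbf z=z_0z_1\cdots$. For such a factor $z$, with first letter $c$, let $H(z)$ list the first
$|h(c)|$ factors of length $d+1$ of $h(z)$, in order of position. These exist because
$|h(z)|\ge|h(c)|+d$. Then $H(z_0\cdots z_{n-1})$ is the prefix of $\mathbf z$ of length
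$|h(u_0\cdots u_{n-1})|$. So $\mathbf z=H^\omega(z_0)$, and $H$ is uniform if $h$ is.

Let $\Delta$ consist of those $z$ for which $\tau(z)$ is a factor of $x^\omega$. Then $z_i,\dots,z_j$
all lie in $\Delta$ if and only if $w_i\cdots w_{j+d}$ is a factor of $x^\omega$: both conditions say
that this word has period $d$ and begins with a cyclic shift of $x$. In particular, $\mathbf z$ has
infinitely many letters outside $\Delta$. Every factor of $x^\omega$ of length at least $2d$ contains
$x$. Hence $(i,j)\mapsto(i,j+d)$ is a bijection from the maximal $\Delta$-blocks of $\mathbf z$ of
length at least $d$ to the maximal $x$-blocks of $\w$ of length at least $2d$. Blocks of bounded
length give ratios tending to $1$, and all the ratios are at least $1$. So
$\limsup j_k/i_k=\rho(\mathbf z,\Delta)$, and Theorem~\ref{thm:blocks} completes the proof.
\end{proof}

\end{document}
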